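\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fin}{\mathcal{P}_0(\mathbb{H})}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of strong convergence rates for\\
tamed-truncated space-time discrete approximations\\
of stochastic Burgers and related equations}
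\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutzenthaler, Jentzen, Lindner, and Pu\v{s}nik proved strong convergence rates for an explicit scheme for a class of stochastic evolution equations whose drift is not globally monotone. The class contains the stochastic Burgers equation with additive trace-class noise. This article gives a short, self-contained proof of their general theorem, under weaker hypotheses, and of its application to the Burgers equation. The main step is a deterministic stability estimate which is exponential in the exact solution but only polynomial in the approximation. As a result, neither the Alekseev--Gr\"obner formula nor exponential moments of the scheme are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns strong error bounds for explicit, fully discrete schemes for semilinear stochastic evolution equations (SEEs) whose drift is not globally monotone. Two obstructions to such bounds are already present in finite dimensions. Smoothness and boundedness of the coefficients do not guarantee any rate of convergence (see Jentzen et al.~\cite[Theorem~1.3]{JMY}), and the Euler method can diverge strongly if the coefficients grow superlinearly (see Hutzenthaler et al.~\cite[Theorem~2.1]{HJK11}). Taming removes the second obstruction (see, e.g., \cite{HJK12}). The first is usually met with structural assumptions which yield exponential moments (see, e.g., Hutzenthaler \& Jentzen~\cite{HJ} and Bessaih \& Millet~\cite{BM}).

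Hutzenthaler et al.~\cite[Theorem~5.9]{HJLP} obtained strong rates on the whole probability space for a tamed-truncated exponential Euler scheme and an abstract class of SEEs with additive noise. Stochastic Burgers equations are their main example (see \cite[Theorem~1.1]{HJLP}). Their proof represents the error through the Alekseev--Gr\"obner formula for a spatially discretized flow. This flow is restarted from the numerical solution, and so the bound for its derivative calls for exponential moments of the scheme and of the discretized stochastic convolution. These are the subject of two further articles, Jentzen \& Pu\v{s}nik~\cite{JP} and Jentzen et al.~\cite{JLPconv}.

Exponential moments of the approximations also enter the later Gronwall-type proofs for Burgers equations in Hutzenthaler \& Link~\cite{HL} (multiplicative noise) and Li et al.~\cite{LXZ} (drift-implicit finite element schemes). For rougher noise, Lei \& Su~\cite{LS} discretize the Cole--Hopf transform of the equation. The work closest in spirit to the present one is Cui \& Sun~\cite{CS}. There an $L^1$-estimate for the conservative Burgers flux gives a polynomial stability bound, and hence rates for an accelerated tamed scheme with space-time white noise under a CFL condition. The last two approaches rest on the special form of the Burgers nonlinearity. We are not aware of a second proof of the abstract result \cite[Theorem~5.9]{HJLP}.

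The purpose of this article is to prove that result by elementary energy estimates (see Theorem~\ref{thm:main} and Corollary~\ref{cor:HJLP} below). All a priori bounds are proved here, and only textbook tools are quoted. For stochastic Burgers equations the result reads as follows.

\begin{theorem}\label{thm:Burgers}
Let $H=L^2((0,1);\R)$, let $A$ be the Dirichlet Laplacian on $H$, let $e_n=\sqrt2\sin(n\pi\,\cdot)$, $n\in\N$, and let $P_N$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_N\}$. Let $T\in(0,\infty)$, $c_1\in\R$, $\beta,\varsigma\in(0,1/2]$, $\xi\in D(A)$, $B\in\HS(H,D((-A)^\beta))$, and let $F(v)=c_1vv'$ for $v\in D((-A)^{1/2})$. Let $W$ be an $\Id_H$-cylindrical Wiener process and let $W^N_t=\int_0^tP_NB\,dW_s$. For $M,N\in\N$ and $t_k=kT/M$ define $Y=Y^{M,N}$ by $Y_0=P_N\xi$ and, for $t\in(t_k,t_{k+1}]$,
\[
Y_t=e^{(t-t_k)A}\Big(Y_{t_k}+\one_{\{1+\|(-A)^{1/2}Y_{t_k}\|_H^2\le(M/T)^\varsigma\}}
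\Big[(t-t_k)P_NF(Y_{t_k})+\tfrac{W^N_t-W^N_{t_k}}{1+\|W^N_t-W^N_{t_k}\|_H^2}\Big]\Big).
\]
Then
\begin{enumerate}[(i)]
\item there is a stochastic process $X$ with continuous sample paths in $D((-A)^{1/2})$, unique up to indistinguishability, such that for every $t\in[0,T]$ almost surely
\begin{equation}\label{eq:SEE}
X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\,ds+\int_0^te^{(t-s)A}B\,dW_s,
\end{equation}
and
\item for all $p\in(0,\infty)$ and $\rho\in(0,\beta]\setminus\{1/2\}$ there is $\mathfrak c\in\R$ such that for all $M,N\in\N$
\[
\sup\nolimits_{t\in[0,T]}\big(\E\|X_t-Y^{M,N}_t\|_H^p\big)^{1/p}\le\mathfrak c\,\big(M^{-\rho}+N^{-2\rho}\big).
\]
\end{enumerate}
\end{theorem}

Taking $\varsigma=1/19$ and $\rho$ close to $\beta$ gives \cite[Theorem~1.1]{HJLP}. For $\beta<1/2$ the choice $\rho=\beta$ removes the arbitrarily small loss in the rates stated there. Theorem~\ref{thm:Burgers} is deduced from Theorem~\ref{thm:main} in Section~\ref{sec:Burgers}.

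The idea of the proof is the following. Subtract from $Y$ and $X$ their respective linear parts, and let $u$ be the difference of the remainders. Then $u_0=0$ and
\[
u'=Au+g,\qquad g=F(X+u)-F(X)+R,
\]
with a small residual $R$. The local monotonicity hypothesis and Gronwall's lemma bound $u$ by $\int\|R\|_H$ times a factor
\[
\exp\Big(4\varepsilon\int\|(-A)^{1/2}X\|_H^2+4\varepsilon\int\|(-A)^{1/2}u\|_H^2\Big).
\]
The first integral has exponential moments by It\^o's formula. The second one depends on the scheme, and the hypothesis leaves no dissipation with which to absorb it. However, the energy identity bounds it by $K\sup\|u\|_H$, where $K=1+\int_0^T\|g\|_H$, and moreover $\sup\|u\|_H\le K$. We therefore apply Gronwall's lemma only until $\|u\|_H$ reaches the fraction $K^{-2}$ of its maximum. Up to this time the second integral is at most $1$, and stopping early costs only the factor $K^2$. Thus polynomial moments of the scheme suffice, and these follow by expanding a square.

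Several ingredients are known. Subtracting the stochastic convolution is classical (see Da Prato et al.~\cite{DDT}). Our residual $R$ is essentially the one in \cite[Lemmas~2.3 and~2.4]{HJLP}, and the truncation is handled by Markov's inequality as in that article. Lemma~\ref{lem:exp} is the usual exponential supermartingale argument (cf.\ Cox et al.~\cite[Corollary~2.4]{CHJ}), and Lemma~\ref{lem:boot} is the bootstrap of Jentzen et al.~\cite[Lemma~3.4]{JLPreg}. For the Burgers nonlinearity itself the second integral above does not occur, and the stability bound is the familiar weak-strong estimate. What we add is Proposition~\ref{prop:stab}, a variant of the continuity method which covers the abstract hypothesis, together with the observation that it makes exponential moments of the scheme unnecessary.

We do not claim that the rates are optimal. For a different scheme higher rates are stated in \cite[Theorem~1.1]{HL}.

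Section~\ref{sec:path} contains the stability estimate and Section~\ref{sec:apriori} the a priori bounds. In Section~\ref{sec:rates} we estimate the residual and prove the general theorem. Section~\ref{sec:Burgers} treats stochastic Burgers equations.

\subsection{General setting}

\begin{setting}\label{set:spaces}
Let $T\in(0,\infty)$, let $(H,\langle\cdot,\cdot\rangle,\|\cdot\|)$ and $U$ be separable real Hilbert spaces, let $\HH$ be an orthonormal basis of $H$, and let $A$ be the self-adjoint diagonal operator with $A\varphi=-\lambda_\varphi\varphi$, $\varphi\in\HH$, where $\inf_\varphi\lambda_\varphi>0$. For $r\in\R$ and $v\in H$ let
\[
\|v\|_r=\big(\textstyle\sum_{\varphi\in\HH}\lambda_\varphi^{2r}\langle\varphi,v\rangle^2\big)^{1/2}\in[0,\infty],
\]
and for $r\ge0$ let $H_r=\{v\in H\colon\|v\|_r<\infty\}$. Let $|\Psi|_r$ be the Hilbert--Schmidt norm of $\Psi\in L(U,H)$ with respect to $\|\cdot\|_r$. For $I\subseteq\HH$ let $P_I$ be the orthogonal projection onto the closed span of $I$, and let $\Fin$ be the set of finite subsets of $\HH$. Let $\varpi_T$ be the set of partitions $\theta=\{0=t_0<\dots<t_n=T\}$ and let $|\theta|=\max_k(t_{k+1}-t_k)$. Let $(\Omega,\mathcal F,\PP)$ be a probability space with a normal filtration $(\FF_t)_{t\in[0,T]}$ and an $\Id_U$-cylindrical $(\FF_t)$-Wiener process $W$. For an $H$-valued random variable $\zeta$ let $\|\zeta\|_{m,r}=(\E\|\zeta\|_r^m)^{1/m}$.
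\end{setting}

We write $I\uparrow\HH$ for a limit along an increasing sequence of finite sets which exhausts $\HH$. If $r\le s$, then $\|\cdot\|_r$ is bounded by a constant multiple of $\|\cdot\|_s$. For $t>0$, $r\in\R$, $s\in[0,1]$ one checks on each eigenvector that
\begin{equation}\label{eq:semigroup}
\|e^{tA}v\|_{r+s}\le t^{-s}\|v\|_r,\qquad\|(e^{tA}-\Id)v\|_r\le t^s\|v\|_{r+s},
\end{equation}
and
\begin{equation}\label{eq:square}
\int_0^\infty|e^{tA}\Psi|_{r+1/2}^2\,dt=\tfrac12|\Psi|_r^2.
\end{equation}
We use two standard moment inequalities. For each $m\in[2,\infty)$ there is $K_m\in\R$ such that
\begin{equation}\label{eq:BDG}
\Big\|\int_0^T\Psi_s\,dW_s\Big\|_{m,r}^2\le K_m\int_0^T|\Psi_s|_r^2\,ds,
\qquad
\Big\|\sum_k\zeta_k\Big\|_{L^m}^2\le K_m\sum_k\|\zeta_k\|_{L^m}^2
\end{equation}
for deterministic integrands $\Psi$ (see \cite[Lemma~7.7]{DZ}) and for finite martingale difference sequences $(\zeta_k)$ in a separable Hilbert space. The second is Burkholder's square function inequality (see \cite[Section~3]{Burk}) followed by the triangle inequality in $L^{m/2}$.

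\begin{setting}\label{set:main}
Assume Setting~\ref{set:spaces}. Let $a\ge0$, $C,c,p\ge1$, $\beta\in[0,1/2)$, $\rho,\varsigma\in(0,1/2]$, and let $\gamma$, $\delta$, $\iota$, $\eta_i$, $\alpha_i$ satisfy
\begin{gather*}
0\le\delta\le\gamma,\qquad\max\{\gamma,\delta+\rho\}\le\iota\le\tfrac12+\beta,\qquad0=\eta_0\le\eta_1\le\eta_2\le\eta_3=\iota,\\
\alpha_1\in[0,1-\eta_1),\qquad\alpha_2\in[0,1-\eta_2),\qquad\alpha_3=0.
\end{gather*}
Let $B\in\HS(U,H_\beta)$, $b=|B|_0^2$, $\mu_0\in(0,1]$, $\mu_t=\mu_0e^{-2(a+b)t}$, $\varepsilon\in[0,\mu_T/(8p)]$, and $q=8pc\max\{\rho/\varsigma,1\}$. Let $F\in C(H_\gamma,H)$ satisfy
\begin{align}
\langle x,F(x)\rangle&\le a(1+\|x\|^2),\tag{F1}\label{F1}\\
\langle F(x+y)-F(x),y\rangle&\le\big(C+2\varepsilon\|x\|_{1/2}^2+2\varepsilon\|y\|_{1/2}^2\big)\|y\|^2+\|y\|_{1/2}^2,\tag{F2}\label{F2}\\
\|F(x)-F(y)\|&\le C\|x-y\|_\delta\big(1+\|x\|_\gamma^c+\|y\|_\gamma^c\big),\tag{F3}\label{F3}\\
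\|F(x)\|_{-\alpha_i}&\le C(1+\|x\|_{\eta_{i-1}}^2),\qquad i\in\{1,2,3\},\tag{F4}\label{F4}\\
\|F(v)\|_\rho&\le C(1+\|v\|_\iota^2)\tag{F5}\label{F5}
\end{align}
for all $v\in\operatorname{span}(\HH)$ and $x,y\in H_\gamma$, where in \eqref{F2} also $x,y\in H_{1/2}$. For $I\in\Fin$ and $h\in(0,T]$ let $D^I_h$ be a Borel set with
\begin{equation}
\{v\in P_IH\colon C(1+\|v\|_\iota^2)\le h^{-\varsigma}\}\subseteq D^I_h\subseteq\{v\in P_IH\colon\|P_IF(v)\|\le Ch^{-\varsigma}\}.\tag{D}\label{D}
\end{equation}
Let $\xi$ be an $\FF_0$-measurable $H_\iota$-valued random variable with $\|\xi\|_{4q,\iota}+\E e^{\mu_0\|\xi\|^2}<\infty$. Let $X$ be an adapted process with continuous sample paths in $H_\gamma$ which satisfies \eqref{eq:SEE}. Let $W^I$ be a continuous version of $\int_0^\cdot P_IB\,dW_s$ and let $\Pi(w)=w/(1+\|w\|^2)$. For $\theta=\{t_0<\dots<t_n\}\in\varpi_T$ and $I\in\Fin$ define $Y=Y^{\theta,I}$ by $Y_0=P_I\xi$ and, for $t\in(t_k,t_{k+1}]$,
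\begin{equation}\label{eq:scheme}
Y_t=e^{(t-t_k)A}\Big(Y_{t_k}+\one_{D^I_{|\theta|}}(Y_{t_k})\big[(t-t_k)P_IF(Y_{t_k})+\Pi(W^I_t-W^I_{t_k})\big]\Big).
\end{equation}
\end{setting}

\section{Pathwise error estimates based on an energy identity}\label{sec:path}

This section is deterministic. We recall the energy identity in Lemma~\ref{lem:energy} and use it twice in Proposition~\ref{prop:stab}.

\begin{lemma}\label{lem:energy}
Assume Setting~\ref{set:spaces}, let $g\colon[0,T]\to H$ be bounded and measurable, and let $u_t=\int_0^te^{(t-s)A}g_s\,ds$. Then $u\in C([0,T],H_r)$ for all $r\in[0,1)$, and for all $t\in[0,T]$
\begin{equation}\label{eq:energy}
\|u_t\|^2+2\int_0^t\|u_s\|_{1/2}^2\,ds=2\int_0^t\langle u_s,g_s\rangle\,ds.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
For $I\in\Fin$ the function $P_Iu$ is absolutely continuous with $(P_Iu)'=AP_Iu+P_Ig$, so both claims hold for $P_Iu$. By \eqref{eq:semigroup} we have $\|u_t-P_Iu_t\|_r\le\int_0^t(t-s)^{-r}\|g_s-P_Ig_s\|\,ds$. As $I\uparrow\HH$, this tends to zero uniformly in $t$ by H\"older's inequality and dominated convergence. Both claims therefore pass to the limit.
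\end{proof}

\begin{proposition}\label{prop:stab}
Assume Setting~\ref{set:spaces}, let $\gamma\in[0,1)$, $C,\varepsilon\ge0$, and let $F\in C(H_\gamma,H)$ satisfy \eqref{F2}. Let $x\in C([0,T],H_\gamma)$ satisfy $\int_0^T\|x_s\|_{1/2}^2\,ds<\infty$, let $g$ and $u$ be as in Lemma~\ref{lem:energy}, and let
\[
R_s=g_s-\big[F(x_s+u_s)-F(x_s)\big],\qquad K=1+\int_0^T\|g_s\|\,ds.
\]
Then
\[
\sup_{t\in[0,T]}\|u_t\|\le2K^2\exp\Big(2CT+4\varepsilon+4\varepsilon\int_0^T\|x_s\|_{1/2}^2\,ds\Big)\int_0^T\|R_s\|\,ds.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
The function $S(t)=\max_{s\le t}\|u_s\|$ is continuous, with $S(0)=0$ and $S(T)\le K$. Since $K\ge1$, there is $\tau\in[0,T]$ with $S(\tau)=S(T)/K^2$. Then \eqref{eq:energy} gives
\begin{equation}\label{eq:small}
\int_0^\tau\|u_s\|_{1/2}^2\,ds\le KS(\tau)\le1.
\end{equation}
Next insert $g_s=F(x_s+u_s)-F(x_s)+R_s$ into \eqref{eq:energy} and use \eqref{F2}, which applies for almost every $s$. For $t\le\tau$ we get
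\[
\|u_t\|^2\le2S(\tau)\int_0^T\|R_s\|\,ds+\int_0^t\big(2C+4\varepsilon\|x_s\|_{1/2}^2+4\varepsilon\|u_s\|_{1/2}^2\big)\|u_s\|^2\,ds.
\]
Gronwall's lemma and \eqref{eq:small} show that
\[
S(\tau)^2\le2S(\tau)\exp\Big(2CT+4\varepsilon+4\varepsilon\int_0^T\|x_s\|_{1/2}^2\,ds\Big)\int_0^T\|R_s\|\,ds.
\]
The claim follows because $S(T)=K^2S(\tau)$.
\end{proof}

\section{A priori bounds}\label{sec:apriori}

To take expectations in Proposition~\ref{prop:stab} we need an exponential moment of $X$ and polynomial moments of $X$ and $Y$. We first fix notation for this section and the next. Given $\theta\in\varpi_T$ and $I\in\Fin$, we abbreviate
\[
h=|\theta|,\quad P=P_I,\quad y_k=Y_{t_k},\quad\chi_k=\one_{D^I_h}(y_k),\quad\Delta=h^\rho+\|P_{\HH\setminus I}(-A)^{-\rho}\|_{L(H)}.
\]
The symbol $\lesssim$ denotes an inequality up to a constant which is independent of $\theta$, $I$, $k$, and $t$. Since $\Id-e^{sA}P=(\Id-P)+(\Id-e^{sA})P$, \eqref{eq:semigroup} gives
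\begin{equation}\label{eq:Delta}
\|(\Id-e^{sA}P)v\|_r\le\Delta\|v\|_{r+\rho}\qquad\text{for }s\in[0,h].
\end{equation}
The exact and the discrete linear parts are $Z_t=e^{tA}\xi+O_t$ and $\bZ_t=e^{tA}P\xi+\bO_t$, where
\[
O_t=\int_0^te^{(t-s)A}B\,dW_s,\qquad\bO_t=\sum_{k\colon t_k<t}\chi_ke^{(t-t_k)A}\,\Pi\big(W^I_{t\wedge t_{k+1}}-W^I_{t_k}\big).
\]
Let $f_0=0$ and $f_s=\chi_ke^{(s-t_k)A}PF(y_k)$ for $s\in(t_k,t_{k+1}]$. Then \eqref{eq:SEE} and iteration of \eqref{eq:scheme} give
\begin{equation}\label{eq:mild}
X_t=Z_t+\int_0^te^{(t-s)A}F(X_s)\,ds,\qquad Y_t=\bZ_t+\int_0^te^{(t-s)A}f_s\,ds.
\end{equation}

\subsection{Exponential moments for the exact solution}

The following lemma is the only exponential moment bound in this article.

\begin{lemma}\label{lem:exp}
Assume Setting~\ref{set:main}. Then for all $t\in[0,T]$
\[
\E\exp\Big(\mu_T\|X_t\|^2+2\mu_T\int_0^t\|X_s\|_{1/2}^2\,ds\Big)\le e^{(2a+b)T}\,\E e^{\mu_0\|\xi\|^2}.
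\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
For $J\in\Fin$ we have $dP_JX_t=(AP_JX_t+P_JF(X_t))\,dt+P_JB\,dW_t$. Apply It\^o's formula to $\mu_t\|P_JX_t\|^2$ and let $J\uparrow\HH$. The term containing $A$ converges monotonically. The paths of $X$ and $F(X)$ are bounded in $H$, so the other Lebesgue integrals converge pathwise and the stochastic integrals converge in probability. With $L_t=2\int_0^t\mu_s\langle X_s,B\,dW_s\rangle$ we obtain almost surely
\begin{multline*}
\mu_t\|X_t\|^2+2\int_0^t\mu_s\|X_s\|_{1/2}^2\,ds\\
=\mu_0\|\xi\|^2+L_t+\int_0^t\mu_s\big(2\langle X_s,F(X_s)\rangle+b-2(a+b)\|X_s\|^2\big)\,ds.
\end{multline*}
As $\mu_s\le1$, the quadratic variation satisfies $\frac12\langle L\rangle_t\le2b\int_0^t\mu_s\|X_s\|^2\,ds$. By \eqref{F1} the right-hand side is therefore at most $\mu_0\|\xi\|^2+(2a+b)T+L_t-\frac12\langle L\rangle_t$. The positive local martingale $e^{L-\langle L\rangle/2}$ is a supermartingale, so $\E[e^{L_t-\langle L\rangle_t/2}\,|\,\FF_0]\le1$. Since $\mu_s\ge\mu_T$, the claim follows.
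\end{proof}

\subsection{Estimates for tamed-truncated stochastic convolutions}

The map $\Pi$ is odd, so taming preserves the martingale structure of the noise. This yields both the regularity of $\bO$ and its approximation error.

\begin{lemma}\label{lem:noise}
Assume Setting~\ref{set:main} and let $m\in[2,\infty)$. Then for all $t\in[0,T]$
\begin{enumerate}[(i)]
\item $\|O_t\|_{m,\iota}+\|\bO_t\|_{m,\iota}\lesssim1$ and
\item $\|O_t-\bO_t\|_{m,\delta}\lesssim\Delta+\max_k\|1-\chi_k\|_{L^m}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Fix $t$. For $t_k<t$ let
\[
w_k=W^I_{t\wedge t_{k+1}}-W^I_{t_k},\qquad G_k=e^{(t-t_k)A}w_k,\qquad\Sigma_k=\int_{t_k}^{t\wedge t_{k+1}}|e^{(t-s)A}B|_\iota^2\,ds.
\]
By \eqref{eq:square} and $\iota\le\frac12+\beta$ we have $\sum_k\Sigma_k\lesssim1$. Thus \eqref{eq:BDG} gives $\|O_t\|_{m,\iota}\lesssim1$. Since $G_k=\int_{t_k}^{t\wedge t_{k+1}}e^{(s-t_k)A}Pe^{(t-s)A}B\,dW_s$, it also gives $\|G_k\|_{2m,\iota}^2\lesssim\Sigma_k$, and likewise $\|w_k\|_{4m,0}^2\lesssim h$.

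Let $\psi_k=\chi_k/(1+\|w_k\|^2)\in[0,1]$, so that $\bO_t=\sum_k\psi_kG_k$. The increment $w_k$ is symmetric and independent of $\FF_{t_k}$, and $\chi_k$ is $\FF_{t_k}$-measurable. Both $\psi_kG_k$ and $(1-\psi_k)G_k$ are odd in $w_k$, hence they form martingale difference sequences. So \eqref{eq:BDG} yields $\|\bO_t\|_{m,\iota}^2\lesssim\sum_k\Sigma_k\lesssim1$, which proves (i).

For (ii) write
\[
O_t-\bO_t=\sum_k\int_{t_k}^{t\wedge t_{k+1}}(\Id-e^{(s-t_k)A}P)e^{(t-s)A}B\,dW_s+\sum_k(1-\psi_k)G_k.
\]
By \eqref{eq:BDG}, \eqref{eq:Delta}, and $\delta+\rho\le\iota$, the first sum has $\|\cdot\|_{m,\delta}$-norm $\lesssim\Delta(\sum_k\Sigma_k)^{1/2}\lesssim\Delta$. For the second sum note that $0\le1-\psi_k\le(1-\chi_k)+\|w_k\|^2$. Independence and the Cauchy--Schwarz inequality give
\[
\|(1-\psi_k)G_k\|_{m,\delta}\le\|1-\chi_k\|_{L^m}\|G_k\|_{m,\delta}+\|w_k\|_{4m,0}^2\|G_k\|_{2m,\delta}\lesssim\big(\|1-\chi_k\|_{L^m}+h\big)\Sigma_k^{1/2}.
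\]
Now apply \eqref{eq:BDG} once more and use $h\lesssim\Delta$.
\end{proof}

\subsection{Polynomial moments for the solution and its approximations}

We bound the scheme in $H$ in Lemma~\ref{lem:H}. In Lemma~\ref{lem:boot} we then gain regularity for $X$ and $Y$ by one common argument.

\begin{lemma}\label{lem:H}
Assume Setting~\ref{set:main} and let $m\in[2,\infty)$. Then $\max_k\|y_k\|_{2m,0}\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Let $h_k=t_{k+1}-t_k$, $w_k=W^I_{t_{k+1}}-W^I_{t_k}$, and $\Lambda_k=\|y_k\|_{2m,0}^2$. Each $\Lambda_k$ is finite, because $\|\xi\|$ has all moments and $\|y_{k+1}\|\le\|y_k\|+Ch^{1-\varsigma}+1$ by \eqref{D}. Since $e^{h_kA}$ is a contraction and $Py_k=y_k$, conditions \eqref{F1}, \eqref{D}, and $\varsigma\le1/2$ give
\begin{align*}
\|y_{k+1}\|^2&\le\big\|y_k+\chi_k[h_kPF(y_k)+\Pi(w_k)]\big\|^2\\
&\le\|y_k\|^2+2ah_k(1+\|y_k\|^2)+2C^2T^{1-2\varsigma}h_k+2\|w_k\|^2+2\zeta_k,
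\end{align*}
where $\zeta_k=\chi_k\langle y_k,\Pi(w_k)\rangle$. By symmetry the $\zeta_k$ are martingale differences. Moreover, $\|w_k\|_{2m,0}^2\lesssim h_k$ and hence $\|\zeta_k\|_{L^m}^2\lesssim h_k\Lambda_k$. Sum over $k<j$, take $L^m$-norms, and use \eqref{eq:BDG} to get
\[
\Lambda_j\lesssim1+\sum_{k<j}h_k\Lambda_k+\Big(\sum_{k<j}h_k\Lambda_k\Big)^{1/2}\lesssim1+\sum_{k<j}h_k\Lambda_k.
\]
The discrete Gronwall lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:boot}
Assume Setting~\ref{set:main} and let $V\in\{X,Y\}$. Then $\|V_t\|_{q,\iota}+\|F(V_t)\|_{q,0}\lesssim1$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
If $V=X$, let $Z^V=Z$ and $\ell(s)=s$. If $V=Y$, let $Z^V=\bZ$ and $\ell(s)=t_k$ for $s\in(t_k,t_{k+1}]$. For $i\in\{1,2,3\}$, \eqref{eq:mild}, \eqref{eq:semigroup}, and \eqref{F4} give
\begin{equation}\label{eq:boot}
\|V_t\|_{\eta_i}\le\|Z^V_t\|_{\eta_i}+C\int_0^t(t-s)^{-\alpha_i-\eta_i}\big(1+\|V_{\ell(s)}\|_{\eta_{i-1}}^2\big)\,ds.
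\end{equation}
Here $\alpha_i+\eta_i<1$, and $\|Z^V_t\|_{4q,\iota}\lesssim1$ by Lemma~\ref{lem:noise}(i). Let
\[
N_0=\sup_s\|V_{\ell(s)}\|_{8q,0},\quad N_1=\sup_t\|V_t\|_{4q,\eta_1},\quad N_2=\sup_t\|V_t\|_{2q,\eta_2},\quad N_3=\sup_t\|V_t\|_{q,\iota}.
\]
Lemmas~\ref{lem:exp} and~\ref{lem:H} show that $N_0\lesssim1$. Minkowski's inequality in \eqref{eq:boot} gives $N_i\lesssim1+N_{i-1}^2$, so all $N_i\lesssim1$. Finally, $\|F(V_t)\|_{q,0}\le C(1+N_2^2)$ by \eqref{F4} with $i=3$.
\end{proof}

\section[Strong convergence rates for tamed-truncated approximations]{Strong convergence rates for tamed-truncated exponential Euler-type approximations}\label{sec:rates}

\subsection{Estimates for the residual}

Let $E_t=Z_t-\bZ_t$. Thus $Y+E$ is the scheme with its linear part replaced by the exact one. The next lemma shows that this process is close to $Y$ and almost solves \eqref{eq:SEE}.

\begin{lemma}\label{lem:residual}
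Assume Setting~\ref{set:main}. Then for all $t\in(0,T]$
\[
\|E_t\|_{4p,\delta}\lesssim\Delta\qquad\text{and}\qquad\|f_t-F(Y_t+E_t)\|_{2p,0}\lesssim\Delta.
\]
The first bound also holds for $t=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
By \eqref{D} we have $1-\chi_k\le[Ch^\varsigma(1+\|y_k\|_\iota^2)]^{\rho/\varsigma}$. As $8p\rho/\varsigma\le q$, Lemma~\ref{lem:boot} gives
\begin{equation}\label{eq:cut}
\|1-\chi_k\|_{L^{4p}}\lesssim h^\rho.
\end{equation}
Since $E_t=e^{tA}(\Id-P)\xi+O_t-\bO_t$, the first bound follows from \eqref{eq:Delta}, \eqref{eq:cut}, and Lemma~\ref{lem:noise}(ii).

Now let $t\in(t_k,t_{k+1}]$ and $s=t-t_k$. By \eqref{eq:scheme} and \eqref{eq:semigroup},
\[
\|Y_t-y_k\|_\delta\le s^\rho\|y_k\|_{\delta+\rho}+s^{1-\delta}\|F(y_k)\|+s^{\rho-1/2}\|W^I_t-W^I_{t_k}\|_{\delta+\rho-1/2}.
\]
Recall that $\delta+\rho\le\iota\le\frac12+\beta<1$. Lemma~\ref{lem:boot} and \eqref{eq:BDG} therefore give
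\begin{equation}\label{eq:step}
\|Y_t-y_k\|_{4p,\delta}\lesssim h^\rho.
\end{equation}
Split the residual as
\[
f_t-F(Y_t+E_t)=\chi_k(e^{sA}P-\Id)F(y_k)-(1-\chi_k)F(y_k)+\big[F(y_k)-F(Y_t+E_t)\big].
\]
Use \eqref{eq:Delta} and \eqref{F5} for the first term and \eqref{F3} for the third. H\"older's inequality then gives
\begin{align*}
\|f_t-F(Y_t+E_t)\|_{2p,0}&\le C\Delta\big(1+\|y_k\|_{4p,\iota}^2\big)+\|1-\chi_k\|_{L^{4p}}\|F(y_k)\|_{4p,0}\\
&\quad+C\|Y_t-y_k+E_t\|_{4p,\delta}\big(1+\|y_k\|_{4pc,\gamma}^c+\|Y_t+E_t\|_{4pc,\gamma}^c\big).
\end{align*}
We have $4pc\le q$ and $\gamma\le\iota$, and Lemma~\ref{lem:noise}(i) gives $\|E_t\|_{q,\iota}\lesssim1$. Hence Lemma~\ref{lem:boot}, \eqref{eq:cut}, \eqref{eq:step}, and the first bound show that the right-hand side is $\lesssim\Delta$.
\end{proof}

\subsection{Strong error estimates}

Proposition~\ref{prop:stab} and H\"older's inequality now give the main result. In Corollary~\ref{cor:HJLP} we restate it with hypotheses in the form used in \cite{HJLP}.

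\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:main}. Then there is $\mathfrak c\in\R$ such that for all $\theta\in\varpi_T$ and $I\in\Fin$
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\big(\E\|X_t-Y^{\theta,I}_t\|^p\big)^{1/p}\le\mathfrak c\,\big(\|P_{\HH\setminus I}(-A)^{-\rho}\|_{L(H)}+|\theta|^\rho\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The process $g=f-F(X)$ has bounded paths in $H$, and $\int_0^T\|X_s\|_{1/2}^2\,ds$ is almost surely finite by Lemma~\ref{lem:exp}. So Proposition~\ref{prop:stab} applies to almost every path, with $x=X$. By \eqref{eq:mild}, for each $t$ we have almost surely $X_t+u_t=Y_t+E_t$ and hence $R_t=f_t-F(Y_t+E_t)$. The inequalities of H\"older and Minkowski give
\[
\|u_t\|_{p,0}\lesssim\|K\|_{L^{8p}}^2\,\Big\|\exp\Big(4\varepsilon\int_0^T\|X_s\|_{1/2}^2\,ds\Big)\Big\|_{L^{4p}}\int_0^T\|R_s\|_{2p,0}\,ds.
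\]
The first factor is $\lesssim1$ by Lemma~\ref{lem:boot}, since $8p\le q$. The second is $\lesssim1$ by Lemma~\ref{lem:exp}, since $16p\varepsilon\le2\mu_T$. The third is $\lesssim\Delta$ by Lemma~\ref{lem:residual}. Using that lemma again we get $\|X_t-Y_t\|_{p,0}\le\|u_t\|_{p,0}+\|E_t\|_{p,0}\lesssim\Delta$, which is \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:HJLP}
Assume Setting~\ref{set:spaces}. Let $\upsilon>0$, $\varsigma\in(0,1/2]$, $a\ge0$, $C,c,p\ge1$, $\beta\in[0,1/2)$, and $\gamma,\sigma,\nu,\eta_1,\eta_2\in[0,\frac12+\beta)$ with $\eta_1\le\eta_2$. Let $\delta,\kappa\in[0,\gamma]$ with $\rho:=\gamma-\delta\in(0,1/2]$, let $\alpha_1\in[0,1-\eta_1)$, $\alpha_2\in[0,1-\eta_2)$, $\eta_0=\alpha_3=0$, and let $\iota=\max\{\eta_2,\sigma,\nu,\gamma\}$. Let $B\in\HS(U,H_\beta)$, $\mu_0\in(0,1]$, and
\[
0\le\varepsilon\le\tfrac{\mu_0}{8p}\exp\big(-2(a+|B|_0^2)T\big).
\]
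Let $F\in C^1(H_\gamma,H)$, let $\mathfrak r\colon H_\gamma\to[0,\infty)$ be Borel measurable, and let $D^I_h=\{v\in P_IH\colon\mathfrak r(v)\le\upsilon h^{-\varsigma}\}$. Assume for all $I\in\Fin$, $h\in(0,T]$, $v\in D^I_h$, and $x,y\in P_IH$ that
\begin{gather}
\|P_IF(v)\|\le\upsilon h^{-\varsigma},\qquad\mathfrak r(x)\le C(1+\|x\|_\nu^2),\label{eq:h1}\\
\langle x,F(x)\rangle\le a(1+\|x\|^2),\qquad\langle F'(x)y,y\rangle\le(\varepsilon\|x\|_{1/2}^2+C)\|y\|^2+\|y\|_{1/2}^2,\label{eq:h2}\\
\|P_I(F(x)-F(y))\|\le C\|x-y\|_\delta(1+\|x\|_\kappa^c+\|y\|_\kappa^c),\label{eq:h3}
\end{gather}
and assume that
\begin{equation}\label{eq:h4}
\sup_{J\in\Fin}\sup_{v\in P_JH}\frac{\|P_JF(v)\|_{\gamma-\delta}}{1+\|v\|_\sigma^2}+\sum_{i=0}^2\sup_{v\in H_{\max\{\gamma,\eta_i\}}}\frac{\|F(v)\|_{-\alpha_{i+1}}}{1+\|v\|_{\eta_i}^2}<\infty.
\end{equation}
Let $\xi\in L^{32pc\max\{\rho/\varsigma,1\}}(\PP|_{\FF_0};H_\iota)$ satisfy $\E e^{\mu_0\|\xi\|^2}<\infty$, let $X$ be an adapted solution of \eqref{eq:SEE} with continuous sample paths in $H_\gamma$, and let $Y^{\theta,I}$ be any modification of the process \eqref{eq:scheme} started at $P_I\xi$. Then \eqref{eq:main} holds with $\rho=\gamma-\delta$.
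\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:HJLP}]
We check Setting~\ref{set:main} with the same $a$ and $\varepsilon$ and a larger $C$. For $x,y\in P_IH$, condition \eqref{F2} follows from \eqref{eq:h2}, because
\[
\langle F(x+y)-F(x),y\rangle=\int_0^1\langle F'(x+sy)y,y\rangle\,ds,\qquad\|x+sy\|_{1/2}^2\le2\|x\|_{1/2}^2+2\|y\|_{1/2}^2.
\]
For general $x,y$ apply this bound, the first inequality in \eqref{eq:h2}, and \eqref{eq:h3} to $P_Ix$ and $P_Iy$, and let $I\uparrow\HH$. Since $F$ is continuous and $\delta,\kappa\le\gamma$, we obtain \eqref{F1}--\eqref{F3}. The sum in \eqref{eq:h4} gives \eqref{F4}. Fixing $v\in\operatorname{span}(\HH)$ and letting $J\uparrow\HH$ in the first term of \eqref{eq:h4} gives \eqref{F5}, since $\sigma\le\iota$. Finally, \eqref{eq:h1} and $\nu\le\iota$ give \eqref{D}. So Theorem~\ref{thm:main} applies.
\end{proof}

Corollary~\ref{cor:HJLP} contains \cite[Theorem~5.9]{HJLP}, in which $\mu_0$ is called $\epsilon$. The noise term of the scheme is written there as a stochastic integral over $(t_k,t]$. Its integrand is $\FF_{t_k}$-measurable and constant in time, so that scheme is a modification of \eqref{eq:scheme}. The bound on $\varepsilon$ assumed there implies $\varepsilon\le\frac{\mu_0}{16p}\exp(-4(a+|B|_0^2)T)$ and hence implies ours. Several further assumptions of that theorem are not needed. Among them are $\varsigma<1/18$, $\gamma\ge2\beta$, $\kappa<\frac12+\beta-\gamma+\delta$, the lower bound on $\mathfrak r$, and the coercivity condition $\langle x,Ax+F(x+y)\rangle\le\Phi(y)(1+\|x\|^2)$.

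\section{Strong convergence rates for stochastic Burgers equations}\label{sec:Burgers}

In this section $H$, $A$, $B$, $F$, $\xi$, and $W$ are as in Theorem~\ref{thm:Burgers}. We use Setting~\ref{set:spaces} with $U=H$, $\HH=\{e_n\colon n\in\N\}$, $\lambda_{e_n}=\pi^2n^2$, and the normal filtration generated by $W$. Lemma~\ref{lem:F} verifies the hypotheses on $F$ and Lemma~\ref{lem:exist} constructs the solution. Both are known in substance (cf.\ \cite{DDT} and \cite[Section~4 and Theorem~5.10]{JLPreg}), and we include short proofs. Recall that $H_{1/2}=H^1_0(0,1)$ and that on this space
\[
\|v\|_{1/2}=\|v'\|,\qquad\|v\|_{L^\infty}\le\|v\|_{1/2},\qquad\|v\|_{L^\infty}^2\le2\|v\|\,\|v\|_{1/2}.
\]

\begin{lemma}\label{lem:F}
Let $\varepsilon>0$, $C_\varepsilon=(c_1^2/(32\varepsilon))^2$, and $\rho\in[0,1/2)$. Then for all $x,y\in H_{1/2}$
\begin{enumerate}[(i)]
\item $\langle x,F(x)\rangle=0$ and $\|F(x)-F(y)\|\le|c_1|\,\|x-y\|_{1/2}(\|x\|_{1/2}+\|y\|_{1/2})$,
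\item $\langle F(x+y)-F(x),y\rangle\le(C_\varepsilon+2\varepsilon\|x\|_{1/2}^2)\|y\|^2+\|y\|_{1/2}^2$, and
\item $\|F(x)\|_{-7/9}\lesssim\|x\|^2$, $\|F(x)\|_{-9/20}\lesssim\|x\|_{1/5}^2$, and $\|F(x)\|_\rho\lesssim\|x\|_{1/2+\rho}^2$, with constants independent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Item (i) follows from $\int_0^1x^2x'=0$ and $xx'-yy'=(x-y)x'+y(x-y)'$. For (ii), integration by parts and Young's inequality give
\[
\langle F(x+y)-F(x),y\rangle=\frac{c_1}2\int_0^1x'y^2\le2\varepsilon\|x\|_{1/2}^2\|y\|^2+\frac{c_1^2}{32\varepsilon}\|y\|_{L^\infty}^2.
\]
The last term is at most $2C_\varepsilon^{1/2}\|y\|\,\|y\|_{1/2}\le C_\varepsilon\|y\|^2+\|y\|_{1/2}^2$.

For (iii) let $z_0=0$ and $z_k=|\langle x,e_{|k|}\rangle|$ for $k\in\mathbb Z\setminus\{0\}$. By the Cauchy--Schwarz inequality, $\|z\|_{\ell^1}\lesssim\|x\|_{1/2}$. From $\langle F(x),e_n\rangle=-\frac{c_1}2\int_0^1x^2e_n'$ and $e_je_k=\cos((j-k)\pi\,\cdot)-\cos((j+k)\pi\,\cdot)$ we get $|\langle F(x),e_n\rangle|\lesssim n\,(z*z)_n$. Hence
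\[
\|F(x)\|_r^2\lesssim\sum_{n\ge1}n^{4r+2}(z*z)_n^2.
\]
The first bound follows from $(z*z)_n\le2\|x\|^2$ and $\sum n^{-10/9}<\infty$. For $s>0$ let $z^{(s)}_k=|k|^sz_k$, so that $\|z^{(s)}\|_{\ell^2}\lesssim\|x\|_{s/2}$. Since $n^s\le2^s(|j|^s+|n-j|^s)$, we have $\|F(x)\|_r\lesssim\|z^{(2r+1)}*z\|_{\ell^2}$ for $r>-1/2$. Young's convolution inequality and H\"older's inequality now give
\begin{align*}
\|F(x)\|_{-9/20}&\lesssim\|z^{(1/10)}\|_{\ell^{4/3}}^2\le\|z^{(2/5)}\|_{\ell^2}^2\Big(\sum_{k\ne0}|k|^{-6/5}\Big)^{1/2}\lesssim\|x\|_{1/5}^2,\\
\|F(x)\|_\rho&\lesssim\|z^{(2\rho+1)}\|_{\ell^2}\|z\|_{\ell^1}\lesssim\|x\|_{1/2+\rho}^2.\qedhere
\end{align*}
\end{proof}

In particular, \eqref{F4} holds with
\begin{equation}\label{eq:exponents}
\eta_1=\tfrac15,\qquad\eta_2=\tfrac12,\qquad\alpha_1=\tfrac79<1-\eta_1,\qquad\alpha_2=\tfrac9{20}<1-\eta_2.
\end{equation}

\begin{lemma}\label{lem:exist}
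Equation \eqref{eq:SEE} has a solution with continuous sample paths in $H_{1/2}$. It is adapted and unique up to indistinguishability.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
For $s<t$ we have $O_t-O_s=(e^{(t-s)A}-\Id)O_s+\int_s^te^{(t-r)A}B\,dW_r$. So \eqref{eq:semigroup}--\eqref{eq:BDG} give $\|O_t-O_s\|_{m,1/2}\lesssim(t-s)^\beta$ for every $m\ge2$. By the Kolmogorov--Chentsov theorem we may assume that $Z_t=e^{tA}\xi+O_t$ has continuous paths in $H_{1/2}$. We fix one such path.

Let $F_n$ be the composition of $F$ with the radial retraction of $H_{1/2}$ onto its closed ball of radius $n$. Then $F_n\colon H_{1/2}\to H$ is Lipschitz continuous by Lemma~\ref{lem:F}(i). By \eqref{eq:semigroup}, the map $V\mapsto Z+\int_0^\cdot e^{(\cdot-s)A}F_n(V_s)\,ds$ is a contraction on $C([0,T],H_{1/2})$ for the norm $\sup_te^{-Lt}\|V_t\|_{1/2}$ if $L$ is large. Its fixed point $X^n$ is the limit of the Picard iterates started at $Z$ and thus defines an adapted process.

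Let $\tau_n=\inf(\{t\colon\|X^n_t\|_{1/2}\ge n\}\cup\{T\})$ and $v=X^n-Z$. On $[0,\tau_n)$ we have $F_n(X^n)=F(Z+v)$. So Lemma~\ref{lem:energy} and Lemma~\ref{lem:F}(ii) with $\varepsilon=1$ give, for $t\le\tau_n$,
\[
\|v_t\|^2\le\int_0^t\Big[\big(1+2C_1+4\|Z_s\|_{1/2}^2\big)\|v_s\|^2+\|F(Z_s)\|^2\Big]\,ds.
\]
Gronwall's lemma bounds $\sup_{t\le\tau_n}\|X^n_t\|$ independently of $n$. The pathwise inequality \eqref{eq:boot} holds for $X^n$ on $[0,\tau_n]$, with $\ell(s)=s$ and the exponents \eqref{eq:exponents}. Using it for $i=1$ and then for $i=2$, we bound $\sup_{t\le\tau_n}\|X^n_t\|_{1/2}$ independently of $n$. Hence for all large $n$ we have $\tau_n=T$, and $X^n$ solves the first equation in \eqref{eq:mild}.

Conversely, every continuous solution of that equation is bounded in $H_{1/2}$ and so equals $X^n$ for all large $n$. Thus $X=\lim_nX^n$ exists, is adapted, and is the only pathwise solution. A continuous process which satisfies \eqref{eq:SEE} almost surely for each $t$ does so almost surely for all $t$ at once. It is therefore indistinguishable from $X$.
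\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Burgers}]
Item (i) is Lemma~\ref{lem:exist}. For (ii) we may assume $p\ge1$ by Jensen's inequality. We use Setting~\ref{set:main} with $\rho$ in place of $\beta$, with the exponents \eqref{eq:exponents}, and with
\begin{gather*}
a=0,\quad c=\mu_0=1,\quad\varepsilon=\tfrac{\mu_T}{8p},\quad\gamma=\delta=\tfrac12,\quad\iota=\tfrac12+\rho,\\
D^I_h=\{v\in P_IH\colon1+\|v\|_{1/2}^2\le h^{-\varsigma}\}.
\end{gather*}
For large $C$, Lemma~\ref{lem:F} gives \eqref{F1}--\eqref{F5}. Condition \eqref{D} follows from $\|v\|_{1/2}\le\|v\|_\iota$ and $\|F(v)\|\le|c_1|\,\|v\|_{1/2}^2$. The initial value is deterministic and lies in $H_1\subseteq H_\iota$. Apply Theorem~\ref{thm:main} with $\theta=\{0,T/M,\dots,T\}$ and $I=\{e_1,\dots,e_N\}$. Since $|\theta|=T/M$ and $\|P_{\HH\setminus I}(-A)^{-\rho}\|_{L(H)}=(\pi(N+1))^{-2\rho}$, this proves (ii).
\end{proof}

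\end{document}
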